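\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{property}[thm]{Property}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\pd{\partial}
\def\sm{\setminus}
\def\Or{\mathrm{Or}}
\def\inc{\mathrm{inc}}
\def\fund{\mathrm{fund}}
\def\codim{\operatorname{codim}}
\def\bW{\boldsymbol W}
\def\bX{\boldsymbol X}
\def\bY{\boldsymbol Y}
\def\bZ{\boldsymbol Z}
\def\fW{\mathfrak W}
\def\fX{\mathfrak X}
\def\fY{\mathfrak Y}
\begin{document}
\title{Fundamental classes and fibre products\\ of stratified manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce's {\it stratified manifolds\/} ({\it s-manifolds\/}) are spaces partitioned into smooth manifolds, with very little control over how the pieces meet. He proved that oriented s-manifolds have fundamental classes in Steenrod homology, that transverse fibre products exist, and that strongly transverse fibre products inherit orientations.

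We give short proofs of these theorems in full generality. The main tool is the exact sequence of a closed subset. No cap or cross products, tubular neighbourhoods, Mayer--Vietoris sequences or inverse limits are needed. The method also orients fibre products of s-manifolds with corners.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

This paper gives short proofs of the main results of Joyce \cite{Joyc} on {\it stratified manifolds}, or {\it s-manifolds}. An s-manifold $\bX$ is a locally compact space $X$ cut into smooth manifolds $X^i$. No cones or collars are assumed where the pieces meet, so that the Hawaiian earring, for instance, is an s-manifold of dimension 1. Joyce proposes s-manifolds as a structure on moduli spaces of $J$-holomorphic curves, on the strength of three results:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] An oriented s-manifold has a {\it fundamental class\/} in Steenrod homology (\cite[Th.~3.12]{Joyc}, our Theorem \ref{thm1}).
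\item[(ii)] S-manifolds have {\it transverse fibre products\/} (\cite[Th.~3.25]{Joyc}, our Theorem \ref{thm2}).
\item[(iii)] Strongly transverse fibre products of oriented s-manifolds are {\it oriented}, and so have fundamental classes too (\cite[Th.~3.30]{Joyc}, our Theorem \ref{thm3}).
\end{itemize}
We prove all three with the same hypotheses and conclusions, including the noncompact and twisted cases. We take only definitions from \cite{Joyc}.

Part (i) rests on a vanishing theorem. Joyce proves it by an induction along local partial orders on the strata, a Mayer--Vietoris induction over a countable cover, and Milnor's $\varprojlim^1$ sequence. We use one induction, which needs no order on the strata, and we handle noncompactness by cutting along the integer level sets of a proper function.

The largest saving is in (iii). Joyce takes a shrinking sequence of tubular neighbourhoods of a diagonal, builds compatible dual classes in relative twisted \v Cech cohomology, caps them with a product of fundamental classes, and passes to the limit by a second $\varprojlim^1$ sequence. We use that the assertion is local. Locally a fibre product is the zero set of $n$ real functions, and we cut by one function $F$ at a time: {\it the cycle $\{F=0\}$ is the boundary of\/ $\{F>0\}$}.

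Section \ref{s2} lists the standard facts we need, and \S\ref{s3} proves (i)--(iii). As a supplement, \S\ref{s4} derives the two homological theorems with corners, \cite[Th.s~4.15 and 4.23]{Joyc}; for the second, \cite{Joyc} leaves details to the reader. We neither use nor reprove the universal property of fibre products with corners \cite[Th.~4.21]{Joyc}, which involves no homology.

\begin{rem}
\label{rem1}
Here is how our arguments relate to earlier work.
\smallskip

\noindent{\bf(a)} Extending a fundamental class over a set of codimension 2 by an exact sequence goes back to Borel--Haefliger \cite{BoHa}. Ionel--Parker \cite[\S 2]{IoPa1} do this in Steenrod homology, and Theorem \ref{thm1} is deduced from vanishing just as in their work and Joyce's. Their vanishing lemma for stratified spaces, which they attribute to Morgan and Pardon, assumes compactness and closed skeleta. An s-manifold need have neither. One can also obtain Proposition \ref{prop1} from the sum theorem of dimension theory, as in \cite[App.~B]{IoPa2}. Our proof avoids dimension theory, using instead an induction familiar from constructible sets.
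\smallskip

\noindent{\bf(b)} The fibre product in Theorem \ref{thm2} is Joyce's construction. We only shorten the verification of the axioms.
\smallskip

\noindent{\bf(c)} Writing a level set as a boundary is the idea behind slicing of currents \cite[\S 4.2.1]{Fede} and specialization in Borel--Moore homology \cite[\S 2.6]{ChGi}. Our contribution is to use it for (iii). Ionel--Parker \cite[\S 6]{IoPa2} treat cut-down spaces by cap products with Thom classes, which is closer to Joyce's method.
\end{rem}

\section{Background material}
\label{s2}

\subsection{Steenrod homology}

All spaces are locally compact, Hausdorff and second countable. Write $H_k(S)$ for the integral Steenrod homology of $S$, based on infinite chains, as in Massey \cite[Ch.~4]{Mass}. Write $H_k(S,P)$ for its twist by a principal $\Z_2$-bundle $P\to S$, that is, sheaf-theoretic Borel--Moore homology with coefficients in $P\times_{\Z_2}\Z$, as in Bredon \cite[Ch.~V]{Bred}. Classes push forward along proper maps and restrict to open subsets. We use the following facts from \cite{Bred,Mass}.

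\begin{property}
\label{pr1}
{\bf(a)} For closed $A\subseteq S$ there is an exact sequence
\[
\cdots\to H_k(A,P)\to H_k(S,P)\to H_k(S\sm A,P)\xrightarrow{\ \pd\ }H_{k-1}(A,P)\to\cdots.
\]
The sequences for $(S,A)$ and $(T,T\cap A)$ are compatible under restriction if $T\subseteq S$ is open, and under pushforward if $T$ is closed.
\smallskip

\noindent{\bf(b)} If $S$ is a disjoint union of open sets $S_j$, then $H_k(S,P)\cong\prod_jH_k(S_j,P)$ by restriction.
\smallskip

\noindent{\bf(c)} $H_*(S\times[0,\infty))=0$. This is homotopy invariance, as the one-point compactification of $S\times[0,\infty)$ is a cone.
\smallskip

\noindent{\bf(d)} Let $M$ be a $k$-manifold. Then $H_j(M,P)=0$ for $j>k$, and a class in $H_k(M,P)$ which vanishes near every point is zero.
\smallskip

\noindent{\bf(e)} An orientation of a $k$-manifold $M$ gives a class $[M]\in H_k(M)$, compatible with restriction. More generally, an isomorphism from the orientation bundle $\Or_M$ to $P$ gives $[M]\in H_k(M,P)$. If $M$ is an oriented manifold with boundary, with interior $M^\circ$, then $\pd[M^\circ]=[\pd M]$.
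\end{property}

\subsection{Transverse fibre products of manifolds}

Let $g:X\to Z$ and $h:Y\to Z$ be transverse maps of manifolds, where $X,Y,Z$ have dimensions $l,m,n$. Then $W=X\times_ZY$ is a submanifold of $X\times Y$ of dimension $l+m-n$. The convention of \cite[\S 2.4]{AkJo} and \cite[\S 8.2]{FOOO} fixes an isomorphism
\begin{equation}
\Or_W\cong\Or_X\otimes\Or_Y\otimes\Or_Z,
\label{eq1}
\end{equation}
where we omit pullbacks. For oriented manifolds it satisfies
\begin{align}
X\times_ZY&\cong(-1)^{(l-n)(m-n)}\,Y\times_ZX,
\label{eq2}\\
\pd(X\times_ZY)&\cong\pd X\times_ZY.
\label{eq3}
\end{align}
In \eqref{eq3} only $X$ has boundary, and $g\vert_{\pd X}$ is also transverse to $h$. If $Z=\R^n$, the orientation of $W$ is its orientation as the zero set of $g-h$, up to a sign depending only on $l,m,n$.

\section{Stratified manifolds}
\label{s3}

\subsection{The definition of s-manifolds}

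\begin{dfn}[{\cite[Def.~3.1]{Joyc}}]
\label{def1}
An {\it s-manifold\/} $\bX$ of dimension $n$ is a space $X$ with a partition into nonempty locally closed {\it strata\/} $X^i$, each a smooth manifold with $\codim X^i:=n-\dim X^i\ge0$, such that every point has an open neighbourhood $V$ with these properties:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] Some topological embedding $V\to\R^N$ is a smooth embedding on each $V\cap X^i$.
\item[(b)] Only finitely many $X^i$ meet $V$. Their indices carry a partial order $\preceq$ for which the closure of $V\cap X^i$ in $V$ lies in $\bigcup_{i\preceq j}X^j$.
\item[(c)] If $i\prec j$ and $\codim X^j\le1$, then $\codim X^i=0$ and $\codim X^j=1$.
\end{itemize}
Here (c) rephrases \cite[Def.~3.1(e)(ii)]{Joyc}, which is vacuous when $\codim X^j\ge2$. A {\it smooth map\/} of s-manifolds is a continuous map taking each stratum smoothly into a single stratum.

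Write $X_0,X_1,X_{\le1},X_{\ge2}$ for the unions of the strata with the indicated codimensions. By (b), the set $V\cap\bigcup_{i\preceq j}X^i$ is open for each $j$. So by (c), $X_0$ and $X_{\le1}$ are open in $X$, and $X_0,X_1$ are manifolds of dimensions $n,n-1$.
\end{dfn}

\subsection{Orientations and fundamental classes}

\begin{dfn}[{\cite[Def.s~3.9 and 3.10]{Joyc}}]
\label{def2}
An {\it orientation bundle\/} on $\bX$ is a principal $\Z_2$-bundle $P\to X$ with an isomorphism $\omega:\Or_{X_0}\to P\vert_{X_0}$, such that the resulting class $[X_0]\in H_n(X_0,P)$ satisfies
\begin{equation}
\pd[X_0]=0\quad\text{in }H_{n-1}(X_1,P).
\label{eq4}
\end{equation}
Here $\pd$ comes from the closed subset $X_1\subseteq X_{\le1}$. An {\it orientation\/} is the case $P=X\times\Z_2$, so that $\omega$ is an orientation of $X_0$.
\end{dfn}

\begin{prop}
\label{prop1}
Suppose a space $S$ has a locally finite partition into locally closed pieces, each a manifold of dimension at most\/ $m$. Then $H_k(S,P)=0$ for all\/ $k>m$ and all\/ $P$.
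\end{prop}

\begin{proof}
Call a locally closed set $T\subseteq S$ {\it small\/} if $H_k(T,P)=0$ for all $k>m$. For $A$ closed in $T$, Property \ref{pr1}(a) gives:
\begin{equation}
\text{if $T\sm A$ is small, then $T$ is small if and only if $A$ is.}
\label{eq5}
\end{equation}
A locally closed subset $A$ of one piece is closed in an open subset $T$ of that piece. As $T$ and $T\sm A$ are manifolds of dimension at most $m$, \eqref{eq5} shows that $A$ is small.

Next, a locally closed set $T$ meeting only finitely many pieces is small, by induction on their number. Indeed, let $A$ be the intersection of $T$ with one of them. It is small, and is open in its closure $\bar A$ in $T$. Both $\bar A\sm A$ and $T\sm\bar A$ meet fewer pieces than $T$, so they are small. By \eqref{eq5}, first $\bar A$ and then $T$ is small.

Finally, choose a proper continuous function $\phi:S\to[0,\infty)$. The sets $\phi^{-1}(j)$ and $\phi^{-1}((j,j+1))$ for $j\in\N=\{0,1,\ldots\}$ are relatively compact, so each meets finitely many pieces and is small. By Property \ref{pr1}(b), the closed set $\phi^{-1}(\N)$ and its complement are small. Hence so is $S$.
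\end{proof}

\begin{thm}
\label{thm1}
Let\/ $\bX$ be an s-manifold of dimension $n$. For every principal\/ $\Z_2$-bundle $P\to X$ the following is exact:
\begin{equation}
0\longrightarrow H_n(X,P)\longrightarrow H_n(X_0,P)\xrightarrow{\ \pd\ }H_{n-1}(X_1,P).
\label{eq6}
\end{equation}
Thus, given $\omega:\Or_{X_0}\cong P\vert_{X_0}$, the class $[X_0]$ extends to $X$ if and only if\/ $(P,\omega)$ is an orientation bundle. The extension is unique, and is the {\bf fundamental class} $[\bX]_\fund\in H_n(X,P)$. In particular, an oriented s-manifold has a fundamental class in $H_n(X)$, and the two classes agree when $P$ is trivialized.
\end{thm}

\begin{proof}
By Proposition \ref{prop1}, $H_n(X_{\ge2},P)=H_{n-1}(X_{\ge2},P)=0$. So restriction $H_n(X,P)\to H_n(X_{\le1},P)$ is an isomorphism. As $H_n(X_1,P)=0$, the exact sequence of $X_1\subseteq X_{\le1}$ becomes \eqref{eq6}.
\end{proof}

\subsection{Transverse fibre products of s-manifolds}

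\begin{dfn}[{\cite[Def.s~3.22 and 3.29]{Joyc}}]
\label{def3}
Let $g:\bX\to\bZ$ and $h:\bY\to\bZ$ be smooth, where $\bX,\bY,\bZ$ have dimensions $l,m,n$. Put
\[
W=\{(x,y)\in X\times Y:g(x)=h(y)\},\qquad d=l+m-n.
\]
The {\it type\/} of $(x,y)\in W$ is the triple $(a,b,c)$ of codimensions of the strata $X^i,Y^j,Z^k$ containing $x,y,g(x)$. We call $g,h$ {\it transverse\/} if at each point of $W$ the maps $X^i\to Z^k$ and $Y^j\to Z^k$ are transverse, and either $a+b-c\ge2$ or
\begin{equation}
(a,b,c)\in\{(0,0,0),\ (1,0,0),\ (0,1,0),\ (1,1,1)\}.
\label{eq7}
\end{equation}
They are {\it strongly transverse\/} if in addition type $(1,1,1)$ does not occur.
\end{dfn}

\begin{thm}
\label{thm2}
If\/ $g,h$ are transverse, the nonempty sets $W^{ij}=W\cap(X^i\times Y^j)$ make $W$ into an s-manifold\/ $\bW$ of dimension $d$, with\/ $d\ge0$ unless $W$ is empty. It is the fibre product\/ $\bX\times_{\bZ}\bY$ in the category of s-manifolds.
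\end{thm}

\begin{proof}
The set $W$ is closed in $X\times Y$. Each stratum $W^{ij}=X^i\times_{Z^k}Y^j$ is a submanifold of $X^i\times Y^j$ of dimension $d-(a+b-c)\le d$. Product neighbourhoods, product embeddings and the product order give Definition \ref{def1}(a),(b).

For (c), let $(i,j)\prec(i',j')$ have types $(a,b,c)$ and $(a',b',c')$, with the latter in \eqref{eq7}. By (c) for $\bX$ and $\bY$, any index which changes goes from codimension 0 to codimension 1. So $(a',b')\ne(0,0)$, and $\codim W^{i'j'}=1$. If $(a,b)\ne(0,0)$ then one index has codimension 1 and is unchanged, and $(a',b',c')=(1,1,1)$. The unchanged index determines the stratum of $\bZ$, so $(a,b,c)$ is $(1,0,1)$ or $(0,1,1)$, contrary to transversality. Hence $a=b=0$, which forces $c=0$ and $\codim W^{ij}=0$.

As $W^{ij}$ is a submanifold of $X^i\times Y^j$, a map from an s-manifold to $\bW$ is smooth exactly when its two components are. This is the universal property.
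\end{proof}

\subsection{Oriented transverse fibre products}

\begin{dfn}
\label{def4}
A {\it $k$-cycle\/} $(S,M)$ is a space $S$ with an open subset $M$, given the structure of an oriented smooth $k$-manifold, such that $[M]$ extends to a class in $H_k(S)$. Equivalently, $\pd[M]=0$ in $H_{k-1}(S\sm M)$.

Nothing is assumed about the size of $S\sm M$. So a cycle remains a cycle if we shrink $M$ to an open subset, or reverse its orientation.
\end{dfn}

\begin{prop}
\label{prop2}
Let\/ $(S,M)$ be an $l$-cycle, $g:S\to\R^n$ be continuous and smooth on $M$, and\/ $h:\R^m\to\R^n$ be smooth and transverse to $g\vert_M$. Then $(S\times_{\R^n}\R^m,\,M\times_{\R^n}\R^m)$ is an $(l+m-n)$-cycle.
\end{prop}

\begin{proof}
Signs depending only on dimensions do not matter, so we write them as $\pm$. The proposition follows by applying Step 1 $m$ times, and then Step 2 with $F=g-h$.
\smallskip

\noindent{\bf Step 1.} {\it If\/ $(S,M)$ is a $k$-cycle then $(S\times\R,M\times\R)$ is a $(k+1)$-cycle.}

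Identify $\R$ with $(0,\infty)$. By Property \ref{pr1}(a),(c), the map $\pd:H_{k+1}(S\times(0,\infty))\to H_k(S)$ is an isomorphism, and likewise for $M$. Choose $\beta$ such that $\pd\beta$ extends $[M]$. Then $\beta\vert_{M\times(0,\infty)}$ and $\pm[M\times(0,\infty)]$ both have boundary $[M]$, so they are equal.
\smallskip

\noindent{\bf Step 2.} {\it Let\/ $(S,M)$ be a $k$-cycle, and\/ $F:S\to\R^n$ be continuous and smooth on $M$, with\/ $0$ a regular value of\/ $F\vert_M$. Then $(F^{-1}(0),M\cap F^{-1}(0))$ is a $(k-n)$-cycle.}

Shrink $M$ to the open set where $F\vert_M$ is a submersion. This does not change $M\cap F^{-1}(0)$. Now we may cut by the components of $F$ one after another, so suppose $n=1$. Let $\alpha\in H_k(S)$ extend $[M]$. The closed subset $\{F=0\}$ of $\{F\ge0\}$ gives a class
\[
\gamma=\pd\bigl(\alpha\vert_{\{F>0\}}\bigr)\in H_{k-1}(\{F=0\}).
\]
The open subset $M\cap\{F\ge0\}$ of $\{F\ge0\}$ is a manifold with boundary, so Property \ref{pr1}(a),(e) give
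\[
\gamma\vert_{M\cap\{F=0\}}=\pd[M\cap\{F>0\}]=\pm[M\cap\{F=0\}].\qedhere
\]
\end{proof}

\begin{thm}
\label{thm3}
In Theorem\/ {\rm\ref{thm2}}, suppose $g,h$ are strongly transverse and\/ $\bX,\bY,\bZ$ have orientation bundles $(P_X,\omega_X),(P_Y,\omega_Y),(P_Z,\omega_Z)$. Then
\begin{equation}
P_W=P_X\otimes P_Y\otimes P_Z,\qquad\omega_W=\omega_X\otimes\omega_Y\otimes\omega_Z
\label{eq8}
\end{equation}
is an orientation bundle on $\bW$, where we apply \eqref{eq1} to $W_0$, the set of points of type $(0,0,0)$. In particular, orientations on $\bX,\bY,\bZ$ induce one on $\bW$, and\/ $\bX\times_{\bZ}\bY\cong(-1)^{(l-n)(m-n)}\,\bY\times_{\bZ}\bX$.
\end{thm}

\begin{proof}
By Property \ref{pr1}(d) it suffices to show that $\pd[W_0]\in H_{d-1}(W_1,P_W)$ vanishes near each $(x,y)\in W_1$. This point has type $(1,0,0)$ or $(0,1,0)$, and by \eqref{eq2} we may assume the first.

Choose open neighbourhoods $Z'\cong\R^n$ of $g(x)$ in $Z_0$, and $V\cong\R^m$ of $y$ in $Y_0$, and $U$ of $x$ in $X_{\le1}$, with $g(U),h(V)\subseteq Z'$, on which the three bundles are trivial. Trivializing them orients $Z'$, $V$ and $U\cap X_0$. By \eqref{eq4}, $(U,U\cap X_0)$ is a cycle.

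Now $W'=U\times_{Z'}V$ is an open neighbourhood of $(x,y)$ in $W_{\le1}$, with $W'\cap W_0=(U\cap X_0)\times_{Z'}V$. By Proposition \ref{prop2}, $(W',W'\cap W_0)$ is a cycle. That is, $\pd[W_0]$ vanishes on $W'\cap W_1$, as required.

If $P_X,P_Y,P_Z$ are trivialized then so is $P_W$. The last formula is \eqref{eq2} for $W_0$.
\end{proof}

\section{S-manifolds with corners}
\label{s4}

\subsection{The definition of s-manifolds with corners}

\begin{dfn}[{\cite[Def.s~4.1, 4.3 and 4.11]{Joyc}}]
\label{def5}
An {\it s-manifold with corners\/} $\fX$ of dimension $n$ consists of an s-manifold $\bX$ of dimension $n$, s-manifolds $C_k(\bX)$ of dimension $n-k$ for $0\le k\le n$ with disjoint union $C(\bX)$, a smooth map $\Pi:C(\bX)\to\bX$, and a relation $D\subseteq C(\bX)\times_XC(\bX)$, such that:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] $\Pi$ is proper, is locally a closed embedding, is an isomorphism on $C_0(\bX)$, and takes each stratum onto a stratum by a proper smooth covering.
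\item[(b)] $D$ is open and closed, is a union of fibre products of strata, and its second projection is a proper local homeomorphism.
\item[(c)] $D$ orders each fibre of $\Pi$ as a lattice, on which the index $k$ is strictly increasing.
\end{itemize}
The {\it boundary\/} $\pd\fX$ has underlying s-manifold $C_1(\bX)$, and its lattice over $u$ consists of the elements greater than or equal to $u$. Precisely, its $k$-corners are $D\cap(C_1(\bX)\times C_{k+1}(\bX))$, with the s-manifold structure pulled back from $C_{k+1}(\bX)$. Write $i=\Pi\vert_{C_1(\bX)}$.

Let $S^k\subseteq X$ be the set of points whose lattice has its maximum in $C_k(\bX)$. As $\Pi$ is proper, $S^0$ and $S^0\cup S^1$ are open. The s-manifold $\fX^\circ=S^0$ is the {\it interior}. Over $S^1$ the lattices have two elements, so $i:(\pd\fX)^\circ\to S^1$ is a proper bijection, and hence a homeomorphism. Counting dimensions in (a) shows that $X_0\subseteq S^0$, and that $i$ identifies $(\pd\fX)_0$ with $B_X:=X_1\cap S^1$. This is a union of strata, so it is open and closed in $X_1$.
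\end{dfn}

\subsection{Orientations and fundamental classes with corners}

\begin{dfn}[{\cite[Def.s~4.13 and 4.14]{Joyc}}]
\label{def6}
By recursion on $n$, an {\it orientation bundle\/} on $\fX$ is a pair $(P,\omega)$ of a principal $\Z_2$-bundle on $X$ and an isomorphism $\Or_{X_0}\cong P\vert_{X_0}$, together with an orientation bundle on $\pd\fX$ with underlying bundle $i^*P$, such that
\begin{equation}
\pd[X_0]=i_*[(\pd\fX)_0]\quad\text{in }H_{n-1}(X_1,P).
\label{eq9}
\end{equation}
Joyce states separately the parts of \eqref{eq9} over $B_X$ and over $X_1\sm B_X$. The latter says that $(P,\omega)$ is an orientation bundle on $\fX^\circ$. Again an {\it orientation\/} is the case $P=X\times\Z_2$.
\end{dfn}

\begin{thm}
\label{thm4}
If\/ $\fX$ has an orientation bundle then
\[
\pd[\fX^\circ]_\fund=i_*[(\pd\fX)^\circ]_\fund\quad\text{in }H_{n-1}(S^1,P),
\]
and this class pushes forward to zero in $S^0\cup S^1$. In particular, if\/ $\fX$ is compact and oriented of dimension\/ $1$, the signed count of\/ $\pd\fX$ is zero.
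\end{thm}

\begin{proof}
We argue as in \cite{Joyc}. Restricting to the open set $X_0\cup B_X$, we see from \eqref{eq9} that the two sides agree on $B_X$. So they agree, by injectivity in \eqref{eq6} for $(\pd\fX)^\circ$. The second claim is exactness. For the third, push forward to a point.
\end{proof}

\subsection{Oriented transverse fibre products with corners}

\begin{dfn}[{\cite[Def.s~4.20 and 4.22]{Joyc}}]
\label{def7}
Let $\fX,\fY$ be s-manifolds with corners and $\bZ$ an s-manifold, of dimensions $l,m,n$. Smooth maps $g:\bX\to\bZ$ and $h:\bY\to\bZ$ are {\it strongly transverse\/} on $\fX,\fY$ if their pullbacks to $C_a(\bX)$ and $C_b(\bY)$ are strongly transverse for all $a,b$. Then $\fW=\fX\times_{\bZ}\fY$ is defined, using Theorem \ref{thm2}, by
\[
\bW=\bX\times_{\bZ}\bY,\qquad C_c(\bW)=\coprod_{a+b=c}C_a(\bX)\times_{\bZ}C_b(\bY),
\]
with the product order on fibres. Conditions (a)--(c) of Definition \ref{def5} hold, as they pass to products and to the restriction over $W\subseteq X\times Y$.

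The elements above $(u,v)$ in a product of lattices are the pairs of elements above $u$ and above $v$. So $\pd\fW$ is the disjoint union of $\pd\fX\times_{\bZ}\fY$ and $\fX\times_{\bZ}\pd\fY$. Both are strongly transverse, as the corners of $\pd\fX,\pd\fY$ are locally isomorphic to corners of $\fX,\fY$.
\end{dfn}

\begin{thm}
\label{thm5}
In Definition\/ {\rm\ref{def7}}, orientation bundles on $\fX,\fY,\bZ$ induce one on $\fW$ by \eqref{eq8}. The same holds for orientations, and then $\fW\cong(-1)^{(l-n)(m-n)}\,\fY\times_{\bZ}\fX$ and
\begin{equation}
\pd\fW\cong(\pd\fX\times_{\bZ}\fY)\amalg(-1)^{l-n}(\fX\times_{\bZ}\pd\fY).
\label{eq10}
\end{equation}
\end{thm}

\begin{proof}
We reduce to cycles by attaching a collar. Let $M\subseteq S$ be an open oriented $k$-manifold, and $B\subseteq S\sm M$ a closed subset which is an oriented $(k-1)$-manifold. Put
\[
\hat S=(S\times\{0\})\cup(B\times[0,\infty))\subseteq S\times[0,\infty),\qquad\hat M=M\amalg(B\times(0,\infty)),
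\]
and orient the collar to have boundary $-B$. Property \ref{pr1}(a),(b),(e) give $\pd[\hat M]=\pd[M]-\inc_*[B]$ in $H_{k-1}(S\sm M)$. Hence
\begin{equation}
\pd[M]=\inc_*[B]\quad\Longleftrightarrow\quad(\hat S,\hat M)\text{ is a cycle.}
\label{eq11}
\end{equation}

By induction on $l+m$, both terms of \eqref{eq10} have orientation bundles. Give $\pd\fW$ their union, with the sign shown. It remains to check \eqref{eq9} for $\fW$ near each $(x,y)\in W_1$.

Suppose $(x,y)$ has type $(1,0,0)$. Choose $U,V,Z'$ and trivializations as in the proof of Theorem \ref{thm3}, and set $M=U\cap X_0$ and $B=U\cap B_X$. By \eqref{eq9} and \eqref{eq11}, $(\hat U,\hat M)$ is a cycle. Extend $g$ over the collar by $g(b,t)=g(b)$. It is still transverse to $h\vert_V$ on $\hat M$, so Proposition \ref{prop2} shows that $(\hat U\times_{Z'}V,\hat M\times_{Z'}V)$ is a cycle. This is $U\times_{Z'}V$ with a collar attached along $B\times_{Z'}V$, and the collar has boundary $-B\times_{Z'}V$ by \eqref{eq3}. So \eqref{eq11} gives
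\[
\pd[M\times_{Z'}V]=\inc_*[B\times_{Z'}V],
\]
which is \eqref{eq9} for $\fW$ over $U\times_{Z'}V$.

For type $(0,1,0)$, interchange $\fX$ and $\fY$. Two uses of \eqref{eq2} produce the sign $(-1)^{(l-n)(m-n)}(-1)^{(l-n)(m-1-n)}=(-1)^{l-n}$ in \eqref{eq10}. Finally, by \eqref{eq9} an orientation of $\fW$ is determined on $W_0$, so the formula for interchanging the factors follows from \eqref{eq2}.
\end{proof}

\end{document}
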